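\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qpb}{\overline{\mathbf{Q}}_p}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\B}{\mathbf{B}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
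\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Fargues--Fontaine curve as a Severi--Brauer variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fargues conjectured that the Fargues--Fontaine curve $X$ is, in some sense, the
Severi--Brauer variety of the infinite dimensional skew field $\sC$ constructed by Colmez.
We give a precise form of this conjecture and prove it: $X$ represents the functor of
$\sC$-stable points of the Sato Grassmannian of the universal cover of the Banach--Colmez
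space $\Ga$.

We also show that the abstract ring $\sC$ determines $X$. The closed points of $X$ are the
conjugacy classes of those maximal commutative subfields of $\sC$ that are algebraically
closed and not algebraic over $\Qp$, and the outer automorphisms of $\sC$ are the
automorphisms of $X$. The proofs realize $\sC$, up to passing to the opposite ring, as the
endomorphisms of a vector bundle of infinite rank, which is controlled by Banach--Colmez
spaces of dimension~$1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $C$ be a complete algebraically closed extension of $\Qp$, let $C^\flat$ be its tilt, and let
$X$ be the algebraic Fargues--Fontaine curve attached to $C^\flat$ and $\Qp$. We write $\Omega$
for the function field of $X$ and $C_x$ for the residue field at a closed point $x$; the
$C_x$'s are the untilts of $C^\flat$ of characteristic $0$. There is a distinguished closed
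point $\infty$, with $C_\infty=C$. Its complement is the spectrum of
$\B_e=\B_{\rm cris}^{\varphi=1}$.

\subsection{Hamilton's quaternions and Colmez's skew field}
We begin with the archimedean model. The real conic without real points is the Severi--Brauer
variety of the quaternion algebra $\mathbf H$: its points over an extension $K$ of $\mathbf R$
are the left ideals of $\mathbf H\otimes_{\mathbf R}K$ other than $0$ and the whole ring.

The $p$-adic counterpart of this conic is $X$. A counterpart of $\mathbf H$ was found by
Colmez~\cite{Col} before the curve itself: it is the skew field $\sC$ of additive analytic
correspondences of $C$. Its center is $\Qp$ and it contains $C$ as a maximal commutative
subfield. In terms of Banach--Colmez spaces (BC's), $\sC$ is the ring of endomorphisms of $\Ga$
up to isogeny, an isogeny being a morphism whose kernel and cokernel are finite dimensional
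over $\Qp$. The following conjecture is recorded in~\cite[\S\,1]{LB2}.

\begin{conjecture}[Fargues]\label{conj}
The curve $X$ is, in a suitable sense, the Severi--Brauer variety of~$\sC$.
\end{conjecture}

\begin{remark}
(i) Finding the sense is part of the problem, since the classical definition does not carry
over. If $K\neq\Qp$ is a finite extension of $\Qp$, then $\sC\otimes_{\Qp}K$ contains
$K\otimes_{\Qp}K$ and so has nontrivial left ideals, while $X(K)$ is empty.

(ii) The closest earlier work is that of Le Bras~\cite{LB}. He identified the category of BC's
with a heart of $D^b(X)$. This gives the conjecture a first, categorical, meaning: it constructs
$\sC$ from $X$, and it shows that every $C_x$ embeds in $\sC$. Du, Jiang and Liu~\cite{DJL}
extended this construction to all rational slopes. We are concerned with the opposite
direction. To our knowledge, no description of the points of $X$ in terms of $\sC$ was
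available, and it was not known whether $\sC$ determines~$X$.
\end{remark}

\subsection{Main results}
\subsubsection{The functor of points of $X$}
A \emph{cover} of $\Ga$ is an isogeny $W\to\Ga$, where $W$ is isomorphic to
$(\mathbb B_{\rm cris}^+)^{\varphi^h=p}$ for some $h\geq1$. The covers form a cofiltered system.
For a commutative $\Qp$-algebra $R$, set
$$V_R:=\varprojlim\nolimits_W\,\big(W(C)\otimes_{\Qp}R\big),$$
with the inverse limit of the discrete topologies. The space $V:=V_{\Qp}$ is the \emph{universal
cover} of $C$. The elements of $\sC$ are multivalued on $C$, but they act on $V$, and on every
$V_R$, by continuous endomorphisms.

Let $\Gr(R)$ be the set of $R$-submodules $M\subset V_R$ such that, for some cover $W$, the map
$M\to W(C)\otimes_{\Qp}R$ is injective with finitely generated projective cokernel. The functor
$\Gr$ is the Sato Grassmannian of $V$ (cf.~\cite{SW}). Each $W(C)$ is the space of sections of a
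vector bundle on $X$. So, for $z\in X(R)$, we can define $M_z\subset V_R$ as the set of elements
all of whose components vanish at $z$. Here is our form of Conjecture~\ref{conj}.

\begin{theorem}\label{thmA}
{\rm (i)} For every commutative $\Qp$-algebra $R$, the map $z\mapsto M_z$ is a bijection,
functorial in $R$, from $X(R)$ onto the set of $\sC$-stable elements of $\Gr(R)$.

{\rm (ii)} If $K$ is a field containing $\Qp$, it is a bijection from $X(K)$ onto the set of
all closed $\sC$-stable $K$-subspaces of $V_K$ other than $0$ and $V_K$.
\end{theorem}

\begin{corollary}\label{corA}
{\rm (i)} The $\sC\otimes_{\Qp}K$-module $V_K$ is topologically reducible if and only if the field
$K$ contains, as a $\Qp$-algebra, $\Omega$ or one of the $C_x$'s.

{\rm (ii)} The ring $\B_e$ represents the functor that sends $R$ to the set of $R$-linear sections
of $V_R\to C\otimes_{\Qp}R$ with $\sC$-stable image.
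\end{corollary}

\begin{remark}
On the real conic, the role of the universal cover is played by the sections of the
indecomposable bundle of rank $2$ whose complexification is $\sO_{\mathbf P^1}(1)^2$. They form a
free $\mathbf H$-module of rank $1$, so the analog of Theorem~\ref{thmA}(ii) is the classical
description of the conic. In our case $V$ is a completion of the free module of rank $1$: since
$X(\Qp)=\emptyset$, every nonzero vector generates a dense submodule.
\end{remark}

\subsubsection{Commutative subfields}
Theorem~\ref{thmA} uses the module $V$. The next two results use only the ring $\sC$.

\begin{theorem}\label{thmB}
{\rm (i)} Let $f\in\sC$ be transcendental over $\Qp$. Then the centralizer of $f$ is either
conjugate to $C_x$, for a unique closed point $x$, or finite dimensional over $\Qp(f)$.

{\rm (ii)} A maximal commutative subfield of $\sC$ is of exactly one of the following types:

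\quad {\rm (a)} conjugate to $C_x$, for a unique closed point $x$;

\quad {\rm (b)} finitely generated, of transcendence degree $1$ over $\Qp$;

\quad {\rm (c)} algebraic over $\Qp$.

{\rm (iii)} All three types occur. There is even a maximal commutative subfield isomorphic
to~$\Qpb$.
\end{theorem}

Thus the closed points of $X$ are the conjugacy classes of maximal commutative subfields that
are algebraically closed and not algebraic over $\Qp$.

\subsubsection{Recovering the curve}
Let $X'$ and $\sC'$ be attached to a second field $C'$. An isomorphism of schemes $X'\to X$
induces an isomorphism $\sC\to\sC'$, well defined up to inner automorphisms.

\begin{theorem}\label{thmC}
The map $\Isom(X',X)\to\Isom_{\rm rings}(\sC,\sC')/\Inn(\sC')$ is bijective. In particular,
$\Out(\sC)\simeq\Aut(X)$.
\end{theorem}

\begin{remark}
(i) No continuity is assumed. It follows that the topological module $V$ is intrinsic too:
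every ring isomorphism $\sC\to\sC'$ is induced by a linear homeomorphism $V\to V'$.

(ii) Here the analogy with $\mathbf H$ stops, since all automorphisms of $\mathbf H$ are inner and
all its maximal commutative subfields are conjugate. For $C=\mathbf C_p$, the group $\Out(\sC)$
contains ${\rm Gal}(\Qpb/\Qp)$.

(iii) We do not determine which function fields occur in Theorem~\ref{thmB}, and we do not study
whether the scheme $X$ determines the valued field $C^\flat$.
\end{remark}

\subsection{Proofs}
The duals of the covers of $\Ga$ are vector bundles of degree $-1$ on $X$. Their union $\sG$ has
infinite rank and no cohomology, and
$$\End(\sG)=\sC^{\rm op},\qquad \Hom(\sG,\sO)=V.$$
It replaces the bundle that Quillen uses on a classical Severi--Brauer variety~\cite[\S\,8]{Qu}.
Objects of this kind are familiar: see Ringel's generic modules~\cite{Ri} and, on $X$, the
bundles of irrational slope of~\cite{DJL}. The formal properties of $\sG$ collected in
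Chapter~\ref{secG} follow this known pattern.

\subsubsection{On the proof of Theorem~\ref{thmA}}
A stable subspace $M\subset V_K$ generates an ideal sheaf on $X\times\Spec K$. If it is the unit
ideal, a Koszul relation and a slope estimate show that $M$ is dense. If it is a nonzero proper
ideal, it cuts out a subscheme whose only functions are the constants, and we show that such a
subscheme is a point. The case of a ring is reduced to that of a field by using perfect
complexes.

\subsubsection{On the proof of Theorem~\ref{thmB}}
We regard $\sG$ as a sheaf on $X\times\Spec\Qp(f)$ and consider the common kernel $\sR$ of its
linear forms. This sheaf is coherent. If $\sR\neq0$, the centralizer of $f$ acts on it, and a
trace argument bounds its dimension. If $\sR=0$, a count of dimensions and heights shows that
$f$ is an actual endomorphism of a BC of dimension $1$, which has to be one of the $C_x$'s. The
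finiteness statement is analogous to the centralizer theorems of Bergman~\cite{Be} and
Schofield~\cite{Sc} for free constructions.

\subsubsection{On the proof of Theorem~\ref{thmC}}
For $x\neq y$, the ring $\sC$ is free of rank $1$ over $C_x\otimes_{\Qp}C_y$, acting by left and
right multiplication. In suitable bases, the structure constants of $\sC$ are the values of the
rational functions on $X$ with one simple pole (formula~\eqref{law}). The main point is to show
that a ring isomorphism respects these bases, up to pure tensors.

\subsubsection{Notation and conventions}
Unadorned tensor products are over $\Qp$, or over $\sO=\sO_X$ if both factors are sheaves. All
sheaves are quasi-coherent, and $H^i(\sF):=H^i(X,\sF)$. We write $i_{x*}C_x$ for the skyscraper
sheaf at $x$; torsion sheaves have slope $+\infty$. For a commutative $\Qp$-algebra $R$, we set
$X_R:=X\times_{\Qp}\Spec R$, and we view sheaves on $X_R$ as modules over $\sO_R:=R\otimes\sO$.
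The centralizer of $S$ is denoted by $Z(S)$.

\section{Review of the curve and of BC's}
In this chapter we recall what we need about $X$ and describe the covers of $\Ga$.

\subsection{Coherent sheaves}
\begin{theorem}[Fargues--Fontaine, {\cite[Th.\,6.5.2, \S\,8.2]{FF}}]\label{FF}
{\rm (i)} $X$ is a separated, integral, regular, noetherian scheme of dimension $1$, with
infinitely many closed points, and $H^0(\sO)=\Qp$. For every closed point $x$, the scheme
$X\setminus\{x\}$ is affine and $\sO(x)\simeq\sO(1)$. Principal divisors have degree $0$, all
closed points being given degree $1$.

{\rm (ii)} Every coherent sheaf is the direct sum of a torsion sheaf and of stable bundles
$\sO(\lambda)$, $\lambda\in\mathbf Q$. If $\lambda=d/h$ in lowest terms, $\sO(\lambda)$ has degree
$d$ and rank $h$, and $\End(\sO(\lambda))$ is a central division algebra of dimension $h^2$ over
$\Qp$. We have $\sO(\lambda)^\vee\simeq\sO(-\lambda)$, and $\sO(\lambda)\otimes\sO(\mu)$ is a sum of
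copies of $\sO(\lambda+\mu)$.

{\rm (iii)} $H^0(\sO(\lambda))\neq0$ if and only if $\lambda\geq0$, and in this case
$H^1(\sO(\lambda))=0$.
\end{theorem}

Cohomology on $X$ commutes with filtered colimits. It vanishes in degrees $\geq2$, because $X$ is
covered by two affines; so the vanishing of $H^1$ passes to quotients. The bundle $\sO(1)$ is
ample, and two of its sections with distinct zeros give exact sequences
\begin{equation}\label{koszul}
0\to\sO(n-1)\to\sO(n)^2\to\sO(n+1)\to0,\qquad n\in\mathbf Z.
\end{equation}
A coherent sheaf $\sF$ with slopes $\geq1$ is globally generated, as $H^1(\sF(-x))=0$ for all $x$.

We call a sheaf \emph{trivial} if it is isomorphic to $N\otimes\sO$, for a $\Qp$-vector space $N$ of
any dimension. Since $H^0(\sO)=\Qp$ and $H^1(\sO)=0$, the functor $N\mapsto N\otimes\sO$ is fully
faithful, extensions of trivial sheaves split, and trivial sheaves are stable under kernels,
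cokernels and filtered colimits.

\begin{lemma}\label{degone}
{\rm (i)} A coherent sheaf $\sF$ with $\Hom(\sF,\sO)=0$ has slopes $>0$. If moreover $\deg\sF=1$,
then $\sF$ is isomorphic to some $\sO(1/h)$ or some $i_{x*}C_x$.

{\rm (ii)} A vector bundle of degree $-1$ with $H^0=0$ is isomorphic to some $\sO(-1/h)$.

{\rm (iii)} A nonzero map from $\sO(1/h)$ to $\sO(1/h')$ or to $i_{x*}C_x$ is surjective, with
trivial kernel. A nonzero map $\sO(-1/h')\to\sO(-1/h)$ is injective, with trivial cokernel.
\end{lemma}
\begin{proof}
Points (i) and (ii) follow from Theorem~\ref{FF}. For (iii), stability shows that proper
subsheaves of $\sO(1/h)$ have degree $\leq0$, hence that nonzero quotients have degree $\geq1$.
So the image is the whole target. The kernel has degree $0$ and no subsheaf of positive degree,
so it is trivial. The last claim follows by duality.
\end{proof}

\subsection{Covers of $\Ga$}
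By Le Bras' theorem~\cite[Th.\,1.2]{LB}, the abelian category of BC's is equivalent to the
category of objects $\sF_1[1]\oplus\sF_0$ of $D^b(X)$, where $\sF_1$ and $\sF_0$ are coherent, with
slopes $<0$ and $\geq0$ respectively. (He works with $C=\mathbf C_p$. We only use the second
category, which can serve as the definition for any $C$.) Dimension and height become degree
and rank. The spaces $\Qp$, $\Ga$ and $(\mathbb B^+_{\rm cris})^{\varphi^h=p}$ become $\sO$,
$i_{\infty*}C$ and $\sO(1/h)$. The ring $\sC$ is the ring of endomorphisms of $\Ga$ in the quotient
$\mathscr Q$ of this category by the objects of dimension $0$ (see \cite[\S\,7]{LB},
\cite[\S\,1]{DJL}).

By Lemma~\ref{degone}(iii), a cover is the same as a nonzero map $W\to i_{\infty*}C$ with
$W\simeq\sO(1/h)$, and $W(C)=H^0(W)$. Every $h\geq1$ occurs. There is at most one morphism from one
cover to another, since $\Hom(\sO(1/h),\sO)=0$.

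\begin{lemma}\label{cofinal}
Every isogeny $W'\to\Ga$ is dominated by a cover.
\end{lemma}
\begin{proof}
As $W'$ has dimension $1$, it is the sum of a trivial bundle and of an object $W''$ of the form
$\sO(1/h)$, $i_{x*}C_x$ or $\sO(-1/h)[1]$. The map $W''\to\Ga$ is nonzero. So either it is a cover,
or $W''=i_{\infty*}C$ and we compose with a surjection $\sO(1)\to W''$.
\end{proof}

By the calculus of fractions, the covers therefore form a cofiltered system, and
$\Hom_{\mathscr Q}(\Ga,W')=\varinjlim_W\Hom(W,W')$ for every BC $W'$. Since all covers become
isomorphic to $\Ga$ in $\mathscr Q$, we get
\begin{equation}\label{pro}
\sC=\varprojlim\nolimits_{W'}\varinjlim\nolimits_W\Hom(W,W'),
\end{equation}
where $W$ and $W'$ run through the covers. In other words, $\sC$ is the ring of endomorphisms of
the pro-object formed by the covers. This defines its action on $V_R$.

\section{The bundle $\sG$}\label{secG}
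In this chapter we express $\sC$, $V$ and the modules over $\sC$ in terms of sheaves on $X$. Set
$$\sG:=\varinjlim\nolimits_W W^\vee,\qquad D:=\End(\sG).$$
By~\eqref{pro} we have $D=\sC^{\rm op}$. Moreover
$$V_R=\Hom_{\sO}(\sG,\sO_R),$$
and the left action of $\sC$ is the right action of $D$ by composition. From now on we work with
$D$; Theorems~\ref{thmB} and~\ref{thmC} are unchanged by passing to opposite rings.

\subsection{Stages}
\begin{definition}
A \emph{stage} is a subsheaf $\sE\subset\sG$ isomorphic to some $\sO(-1/h)$. A sheaf $\sM$ is
\emph{acyclic} if $H^0(\sM)=H^1(\sM)=0$.
\end{definition}

By Lemma~\ref{degone}(iii), the $W^\vee$'s are stages, $\sG$ is the filtered union of its stages,
and $\sG/\sE$ is trivial for every stage $\sE$.

\begin{lemma}\label{stages}
Let $\sE$ be a stage.

{\rm (i)} $\sG$ is acyclic.

{\rm (ii)} If $\sM$ is acyclic, restriction gives $\Hom(\sG,\sM)\simeq\Hom(\sE,\sM)$.

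{\rm (iii)} $H^1(\sE^\vee\otimes\sG^{\otimes k})=0$ for all $k\geq1$.

{\rm (iv)} The sum of two stages containing $\sE$ is a stage.

{\rm (v)} $D$ is a skew field.
\end{lemma}
\begin{proof}
(i) Clearly $H^0(\sG)=0$. A class in $H^1(W^\vee)=\Ext^1(W,\sO)$ defines an isogeny $W'\to W$, so it
dies on a larger cover by Lemma~\ref{cofinal}.

(ii) Since $\sG/\sE$ is trivial, $\Ext^i(\sG/\sE,\sM)$ is a product of copies of $H^i(\sM)=0$.

(iii) If $\sE$ has rank $h$ and $\sE'$ is a stage of rank $h'\geq kh$, then
$\sE^\vee\otimes\sE'^{\otimes k}$ is semistable of slope $1/h-k/h'\geq0$. Pass to the colimit over
$\sE'$.

(iv) The quotient of the sum by $\sE$ is the image of a map of trivial sheaves, so the sum has
degree $-1$. Apply Lemma~\ref{degone}(ii).

(v) This is Colmez's theorem; here is a direct proof. A nonzero $f\in D$ is nonzero on every
stage by (ii), hence injective by Lemma~\ref{degone}(iii). Its cokernel
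$\varinjlim_{\sE}\sG/f(\sE)$ is both trivial and acyclic, so it is zero.
\end{proof}

\subsection{Acyclic sheaves}
The image of a map of acyclic sheaves is acyclic: it has $H^0=0$ as a subsheaf and $H^1=0$ as a
quotient. Hence the kernel and the cokernel are acyclic too.

\begin{proposition}\label{morita}
The functors $\sM\mapsto\Hom(\sG,\sM)$ and $M\mapsto M\otimes_D\sG$ are inverse exact equivalences
between acyclic sheaves and right $D$-modules.
\end{proposition}
\begin{proof}
Let $\sM$ be acyclic. A stage of rank $1$ gives $\Hom(\sG,\sM)=H^0(\sM(1))$, and $H^1(\sM(1))=0$
by~\eqref{koszul}. So the first functor is exact and commutes with direct sums. If it kills
$\sM$, then $\sM$ and $\sM(1)$ are acyclic. Then all $\sM(n)$ are acyclic by~\eqref{koszul}, and
$\sM=0$ by ampleness.

Since $D$-modules are free, $M\simeq\Hom(\sG,M\otimes_D\sG)$. So the first functor turns the
evaluation map $\Hom(\sG,\sM)\otimes_D\sG\to\sM$ into a bijection. It thus kills the kernel and the
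cokernel of this map, which must vanish.
\end{proof}

\section{The Severi--Brauer functor}
In this chapter we prove Theorem~\ref{thmA} and Corollary~\ref{corA}. If $M\subset V_R$ is a
$D$-stable $R$-submodule, we let $\sI(M)$ be the image of the evaluation map
$M\otimes_D\sG\to\sO_R$. It is an ideal of $\sO_R$.

\subsection{From points to submodules}
A point $z\in X(R)$ is a section of $X_R\to\Spec R$, hence a closed immersion. Its ideal $\sI_z$ is
acyclic, because $\sO_R$ and $\sO_R/\sI_z$ both have cohomology $R$, in degree $0$. By definition,
$M_z=\Hom(\sG,\sI_z)$, and this module is $D$-stable.

\begin{lemma}\label{Mz}
We have $\sI(M_z)=\sI_z$ and, for every cover $W$, an exact sequence
$$0\to M_z\to H^0(W)\otimes R\to z^*W\to0.$$
Hence $z\mapsto M_z$ is an injection $X(R)\to\Gr(R)$, functorial in $R$.
\end{lemma}
\begin{proof}
Proposition~\ref{morita} gives $M_z\otimes_D\sG\simeq\sI_z$. By Lemma~\ref{stages}(ii) and (iii), we
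get $H^0(W\otimes\sI_z)=M_z$ and $H^1(W\otimes\sI_z)=0$. This yields the sequence, which commutes with
base change since $z^*W$ is projective.
\end{proof}

If $K$ is a field, an element of $\Gr(K)$ is discrete in $V_K$, hence closed. It is different from
$V_K$, which is not discrete, and it is nonzero since $H^0(W)$ has infinite dimension.

\subsection{Points with values in a field}
Let $K$ be a field containing $\Qp$.

\begin{lemma}\label{closed}
Let $Y\neq X_K$ be a closed subscheme of $X_K$.

{\rm (i)} $\sO_Y(-1)$ is generated by its global sections.

{\rm (ii)} Every nonzero sheaf on $Y$ has a nonzero global section.

{\rm (iii)} If $H^0(Y,\sO_Y)=K$, then $Y\simeq\Spec K$.
\end{lemma}
\begin{proof}
(i) Let $\sI\neq0$ be the ideal of $Y$ and let $\sA=\sO_K/\sI$. Choose a nonzero $\sO$-linear map
$\sO(-n)\to\sI$. Let $N\subset K$ be the smallest $\Qp$-subspace such that its image lies in
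$N\otimes\sO$; it is nonzero and finite dimensional. Let $\sF$ be the cokernel of
$\sO(-n)\to N\otimes\sO$. Minimality of $N$ means that $\Hom(\sF,\sO)=0$, so $\sF$ has slopes $>0$.
Hence $\sF^{\otimes k}(-1)$ is globally generated for $k\gg0$.

The image of the natural map $\sF\to\sA$ contains a unit, namely any nonzero element of $N$. So
does the image of the multiplication $\sF^{\otimes k}\to\sA$. Therefore the image of
$\sF^{\otimes k}(-1)$ generates the $\sA$-module $\sA(-1)$, which proves (i).

(ii) If $\sT\neq0$, then $\sT(n)$ has a nonzero section for some $n\geq0$. By (i), its product with
some section of $\sO_Y(-n)$ is nonzero.

(iii) By (i), $\sO_Y(-1)$ has a nonzero section $b$. As $H^0(\sO(1))$ generates $\sO(1)$, there is
$t\in H^0(\sO(1))$ with $bt\neq0$ in $H^0(Y,\sO_Y)=K$. So $t$ is invertible on $Y$. If $x$ is the zero
of $t$, then $Y$ is closed in the affine scheme $(X\setminus\{x\})_K$. Hence $Y$ is affine, and
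$Y=\Spec K$.
\end{proof}

\begin{lemma}\label{dense}
Let $M\subset V_K$ be a $D$-stable $K$-subspace with $\sI(M)=\sO_K$. Then $M$ is dense in $V_K$.
\end{lemma}
\begin{proof}
Let $\sP=M\otimes_{\Qp}\sG$. The evaluation map $\varepsilon:\sP\to\sO_K$ is $\sO_K$-linear and
surjective. So its kernel $\sK$ is the image of
$$\sP\otimes_{\sO}\sP\to\sP,\qquad a\otimes b\mapsto\varepsilon(a)b-\varepsilon(b)a,$$
as one sees by choosing, locally, $a$ with $\varepsilon(a)=1$. Thus $\sK$ is a quotient of a direct
sum of copies of $\sG\otimes\sG$. If $\sE$ is a stage, Lemma~\ref{stages}(iii) gives
$H^1(\sE^\vee\otimes\sK)=0$. Hence
$$M\otimes_{\Qp}D=\Hom(\sE,\sP)\to\Hom(\sE,\sO_K)$$
is surjective. Since $M$ is $D$-stable, this says that $M$ surjects onto $H^0(\sE^\vee)\otimes K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}{\rm (ii)}]
In view of Lemma~\ref{Mz}, only surjectivity remains. Let $M\neq0,V_K$ be closed and stable. Then
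$\sI(M)\neq0$, and $\sI(M)\neq\sO_K$ by Lemma~\ref{dense}. So $H^0(\sI(M))$ is a proper ideal of $K$,
i.e., zero. Also $H^1(\sI(M))=0$, as $\sI(M)$ is a quotient of $M\otimes_D\sG$. Thus $\sI(M)$ is
acyclic and $H^0(\sO_K/\sI(M))=K$. By Lemma~\ref{closed}(iii), $\sI(M)=\sI_z$ for some $z\in X(K)$.
Proposition~\ref{morita}, applied to the surjection $M\otimes_D\sG\to\sI_z$, shows that the inclusion
$M\subset M_z$ is an equality.
\end{proof}

\subsection{Points with values in a ring}
\begin{proof}[Proof of Theorem~\ref{thmA}{\rm (i)}]
Again only surjectivity remains. Let $M\in\Gr(R)$ be $D$-stable; note that $M$ is a projective
$R$-module. Set $\sM=M\otimes_D\sG$. For a vector bundle $\sF$ on $X$, let
$$P(\sF):={\rm Cone}\big({\rm R}\Gamma(X,\sF\otimes\sM)\to{\rm R}\Gamma(X,\sF\otimes\sO_R)\big),
\qquad P_n:=P(\sO(n)).$$
We compute it with the \v Cech complexes of a covering of $X$ by two affines. Their terms are direct
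sums of copies of $M$ or of $R$. So $P(\sF)$ is a bounded complex of flat $R$-modules, it is exact
in $\sF$, and it commutes with base change in $R$.

$\bullet$ \emph{The $P_n$'s are perfect.} We have $P_0\simeq R$, since $\sM$ is acyclic. For a cover
$W$, Lemma~\ref{stages} identifies $P(W)$ with the cone of $M\to H^0(W)\otimes R$. This is perfect
for some $W$, by the definition of $\Gr$. The transition maps between covers are surjective with
trivial kernels, so it is perfect for all $W$, in particular for $W=\sO(1)$. We conclude
by~\eqref{koszul}.

$\bullet$ \emph{The $P_n$'s are invertible modules.} Let $k$ be a residue field of $R$. Then
$M\otimes_Rk$ is a stable element of $\Gr(k)$. By (ii) it equals $M_{z_k}$ for some $z_k\in X(k)$, and
$\sM\otimes_Rk\simeq\sI_{z_k}$. Hence $P_n\otimes_Rk\simeq z_k^*\sO(n)$ is a line in degree $0$. As $P_n$
is perfect, it is an invertible $R$-module placed in degree $0$.

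$\bullet$ \emph{Conclusion.} Since $H^{-1}(P_n)=0$, the kernel of $\sM\to\sO_R$ has no sections after
any twist, so it is zero. Thus $\sM$ is the ideal of a closed subscheme $Y\subset X_R$, with
$H^0(Y,\sO_Y(n))=P_n$ and with fibers the points $z_k$. Let $t\in H^0(\sO(1))$ have divisor $x$. Its
image generates $P_1$ on an open subset $U_t\subset\Spec R$, which is the set of primes at which
$z_k$ does not lie over $x$. The $U_t$'s cover $\Spec R$. If $\Spec R'\subset U_t$ is open, then
$Y_{R'}$ is closed in the affine scheme $(X\setminus\{x\})_{R'}$, and its ring of functions is
$P_0\otimes_RR'=R'$. So $Y\to\Spec R$ is an isomorphism, i.e., $\sM=\sI_z$ for some $z\in X(R)$.
Finally $M=\Hom(\sG,\sM)=M_z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
The condition in (i) means that $X(K)\neq\emptyset$. For (ii), take the cover $W=\sO(1)$. The kernel
of the surjection $H^0(W)\to C$ is spanned by a section $t$ with divisor $\infty$. So the image of a
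section of $V_R\to C\otimes R$ belongs to $\Gr(R)$. By Lemma~\ref{Mz}, $M_z$ maps isomorphically onto
$C\otimes R$ if and only if $t$ is a basis of $z^*\sO(1)$, that is, if and only if $z$ factors
through $\Spec\B_e$.
\end{proof}

\section{Commutative subfields}
In this chapter we describe the multiplication of $D$ in terms of the fields $C_x$, and we prove
Theorem~\ref{thmB}.

\subsection{The bundles $\sG_x$}
For a closed point $x$, set
$$\sG_x:=\Ker\big(C_x\otimes\sO\to i_{x*}C_x\big),$$
the map being $a\otimes\phi\mapsto a\,\phi(x)$. This sheaf is acyclic, and $C_x$ acts on it through
the first factor.

\begin{lemma}
$\sG_x\simeq\sG$.
\end{lemma}
\begin{proof}
The subsheaf $1\otimes\sO(-x)$ of $\sG_x$ has trivial quotient $(C_x/\Qp)\otimes\sO$. As in
Lemma~\ref{stages}(ii), both $\sG_x$ and $\sG$ therefore corepresent the functor $\Hom(\sO(-1),-)$ on
acyclic sheaves.
\end{proof}

So every nonzero map $\sG_y\to\sG_x$ is an isomorphism, and we get a conjugacy class of embeddings
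$C_x\to D$. These are the embeddings meant in Theorem~\ref{thmB}.

\begin{remark}
For $x=\infty$ we recover the inclusion of $C=\End(\Ga)$ in $\sC$. Indeed, the dual of a cover
$0\to N\otimes\sO\to W\to i_{\infty*}C\to0$ is
$0\to W^\vee\to N^*\otimes\sO\to\mathscr Ext^1(i_{\infty*}C,\sO)\to0$, and the colimit of these sequences
gives a $C$-equivariant isomorphism $\sG\simeq\sG_\infty$.
\end{remark}

For each closed point $y$, let $L_y:=H^0(\sO(y))\subset\Omega$. Choose a uniformizer $\varpi_y$ of
$\sO_{X,y}$ and set $r_y(\phi):=(\varpi_y\phi)(y)$ for $\phi\in\varpi_y^{-1}\sO_{X,y}$. Since $H^1(\sO)=0$,
the map $r_y:L_y\to C_y$ is surjective, with kernel $\Qp$. For the same reason, evaluation
$L_y\to C_x$ is surjective if $x\neq y$.

Let $f:\sG_y\to\sG_x$, where $x=y$ is allowed. It is determined by the $\Omega$-linear map
$C_y\otimes\Omega\to C_x\otimes\Omega$ that it induces on generic fibers. We write $f(v)$ for the image
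of $v\otimes1$. Since $v\otimes\sO(-y)\subset\sG_y$, we have $f(v)\in C_x\otimes L_y$. Define
$$\delta(f):=(1\otimes r_y)f(1)\in C_x\otimes C_y.$$
(For $x=y=\infty$, compare~\cite[\S\,10]{Col}.) If $\psi\in\sO_{X,y}$ satisfies $\psi(y)=v$, then
$v\otimes1-1\otimes\psi$ is a section of $\sG_y$ near $y$, so $f(v)-\psi f(1)$ has no pole at $y$.
Hence
\begin{equation}\label{polar}
(1\otimes r_y)f(v)=\delta(f)\,(1\otimes v).
\end{equation}
We let $C_x\otimes C_y$ act on $\Hom(\sG_y,\sG_x)$ by $(a\otimes b)\cdot f=afb$. By~\eqref{polar},
$\delta$ is linear for this action.

\begin{proposition}\label{bimod}
{\rm (i)} If $x=y$, the kernel of $\delta$ is $C_x$.

{\rm (ii)} If $x\neq y$, then $\delta$ is bijective, and $e_{xy}:=\delta^{-1}(1)$ is given by
\begin{equation}\label{exy}
e_{xy}(v)=1\otimes\phi-\phi(x)\otimes1,\qquad\text{where $\phi\in L_y$ and $r_y(\phi)=v$.}
\end{equation}

{\rm (iii)} If $x,y,z$ are distinct, $\phi\in L_y$ and $v=r_y(\phi)$, then
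\begin{equation}\label{law}
e_{xy}\,v\,e_{yz}=e_{xz}\,\phi(z)-\phi(x)\,e_{xz}.
\end{equation}
\end{proposition}
\begin{proof}
If $\delta(f)=0$, then~\eqref{polar} shows that $f(v)=\beta(v)\otimes1$ for a $\Qp$-linear map
$\beta:C_y\to C_x$. If $x=y$, then $\beta\otimes1$ induces an endomorphism of the quotient $i_{x*}C_x$,
so $\beta$ is the multiplication by an element of $C_x$. This proves (i). If $x\neq y$, then
$v\otimes1$ is a section of $\sG_y$ near $x$. So $\beta(v)\otimes1$ is a section of $\sG_x$ near $x$,
which forces $\beta=0$. Hence $\delta$ is injective in this case.

The right-hand side of~\eqref{exy} depends only on $v$, so it defines a map on generic fibers. This
map has no pole outside $y$, and near $x$ it takes values in $\sG_x$. Near $y$, a section
$\sum v_i\otimes\psi_i$ of $\sG_y$ is sent to $1\otimes\sum\phi_i\psi_i-\sum\phi_i(x)\otimes\psi_i$, which
has no pole because $\sum v_i\psi_i(y)=0$. We have thus defined a map $\sG_y\to\sG_x$, and its image
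under $\delta$ is $1$. This proves (ii).

For (iii), choose $\psi\in L_z$ with $r_z(\psi)=1$. By~\eqref{exy},
$$(e_{xy}\,v\,e_{yz})(1)=\psi\cdot\big(1\otimes\phi-\phi(x)\otimes1\big)-e_{xy}\big(v\,\psi(y)\big).$$
The last term has no pole at $z$. So $\delta(e_{xy}\,v\,e_{yz})=1\otimes\phi(z)-\phi(x)\otimes1$.
\end{proof}

\begin{corollary}\label{conjug}
{\rm (i)} Let $a\in C_x$ be transcendental over $\Qp$, let $b\in C_y$, and let $f:\sG_y\to\sG_x$ be
nonzero, with $af=fb$. Then $x=y$, $f\in C_x$ and $a=b$.

{\rm (ii)} The $C_x$'s are pairwise nonconjugate maximal commutative subfields of $D$, and the center
of $D$ is $\Qp$.
\end{corollary}
\begin{proof}
The ring $C_x\otimes C_y$ is free over the domain $\Qp(a)\otimes C_y$, in which $a\otimes1-1\otimes b$
is nonzero. So this element is not a zero divisor, and $\delta(f)=0$. Point (i) follows from
Proposition~\ref{bimod}. It implies the first claim of (ii), since every $C_x$ contains
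transcendental elements. Finally, a central element of $D$ gives $c\in C_x$ and $c'\in C_y$, for
$x\neq y$, with $c\,e_{xy}=e_{xy}\,c'$. Then $c\otimes1=1\otimes c'$, so $c\in\Qp$.
\end{proof}

\subsection{Centralizers}
The next lemma produces BC's of dimension $1$ from embeddings of $\sG$. Its proof is a count of
dimensions and heights, like the one that shows that decreasing sequences of BC's are
stationary~\cite[\S\,3.2]{CN}.

\begin{lemma}\label{key}
Let $\iota:\sG\to N\otimes\sO$ be injective, and assume that its image is not contained in
$N'\otimes\sO$ for any proper subspace $N'\subset N$. Then the cokernel of $\iota$ is isomorphic to some
$\sO(1/h)$ or some $i_{x*}C_x$.
\end{lemma}
\begin{proof}
For a stage $\sE$, let $N_{\sE}\subset N$ be the smallest subspace with
$\iota(\sE)\subset N_{\sE}\otimes\sO$, and let $\sN_{\sE}=(N_{\sE}\otimes\sO)/\iota(\sE)$. This is a coherent
sheaf of degree $1$, and $\Hom(\sN_{\sE},\sO)=0$ by minimality. By Lemma~\ref{degone}(i), it has the
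required form. The cokernel of $\iota$ is $\varinjlim_{\sE}\sN_{\sE}$, so it suffices to show that this
system is eventually constant.

If $\sE\subset\sE'$, the snake lemma identifies the kernel and the cokernel of $\sN_{\sE}\to\sN_{\sE'}$
with those of $\sE'/\sE\to(N_{\sE'}/N_{\sE})\otimes\sO$. So both are trivial. The cokernel is then zero,
since $\Hom(\sN_{\sE'},\sO)=0$. Choose $\sE$ such that $\sN_{\sE}$ has minimal rank. For all
$\sE'\supset\sE$, the kernel is trivial of rank $0$, hence zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}{\rm (i)}]
Let $f\in D$ be transcendental and let $F=\Qp(f)$. The scheme $X_F$ is integral, noetherian and
regular, since it is locally a localization of the affine line over $X$. We have
$H^0(X_F,\sO_F)=F$. The action of $F$ makes $\sG$ into an $\sO_F$-module, on which $Z(f)$ acts
$\sO_F$-linearly.

$\bullet$ \emph{Step 1: $\sG$ is an extension of a free $\sO_F$-module by a coherent one.} Choose a
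stage $\sE_0$ and a stage $\sE_1$ containing $\sE_0+f\sE_0$. Let
$\sE_n=\sE_1+f\sE_1+\cdots+f^{n-1}\sE_1$. Both $\sE_n$ and $f^n\sE_1$ contain $f^n\sE_0$, so all the
$\sE_n$'s are stages, by induction and Lemma~\ref{stages}(iv). Let $\sH$ be the $\sO_F$-submodule
generated by $\sE_1$. It is coherent on $X_F$. It is also the filtered union of the stages
$q^{-1}\sE_n$, for $n\geq1$ and $0\neq q\in\Qp[f]$. Hence $\sG/\sH$ is trivial. So
$\sG/\sH=H^0(\sG/\sH)\otimes\sO$, and this is a free $\sO_F$-module.

$\bullet$ \emph{Step 2: a canonical subsheaf.} Among all $\sO_F$-linear maps $u:\sG\to\sO_F^m$,
$m\geq0$, choose one for which $u(\sH)$ has maximal rank on $X_F$, and set $\sR=\sH\cap\Ker u$. If
$u':\sG\to\sO_F$ is $\sO_F$-linear, then $(u,u')(\sH)\to u(\sH)$ is a surjection of torsion-free sheaves
of the same rank, so $u'$ kills $\sR$. Conversely, by Step 1, a local section killed by all such
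$u'$ lies in $\sH$, hence in $\sR$. Thus $\sR$ is the common kernel of all $\sO_F$-linear forms on
$\sG$. In particular, it is stable under $Z(f)$.

$\bullet$ \emph{Step 3: the case $\sR=0$.} Then $\sG\to(\sG/\sH)\oplus\sO_F^m$ is an $F$-equivariant
injection into a trivial sheaf. The smallest trivial subsheaf $N\otimes\sO$ containing its image is
$F$-stable. So $F$ acts on the quotient $\sN$ of $N\otimes\sO$ by $\sG$, which is described by
Lemma~\ref{key}. As $\End(\sO(1/h))$ is finite dimensional over $\Qp$, we must have
$\sN\simeq i_{x*}C_x$, and $F$ acts through an embedding $F\to C_x$. Since $\sG$ is acyclic,
$N\simeq H^0(\sN)=C_x$. We obtain an isomorphism $\sG\simeq\sG_x$ under which $f$ becomes an element of
$C_x$. By Corollary~\ref{conjug}, $Z(f)$ becomes $C_x$, and $x$ is unique.

$\bullet$ \emph{Step 4: the case $\sR\neq0$.} The sheaf $\sR$ is coherent on $X_F$. Its torsion subsheaf
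lives on a closed subscheme different from $X_F$, and has no nonzero section because $H^0(\sG)=0$.
It is therefore zero, by Lemma~\ref{closed}(ii). So $\sR$ is torsion-free, of some rank $r\geq1$, and
the skew field $Z(f)$ embeds in ${\rm M}_r(\Omega_F)$, where $\Omega_F$ is the function field of $X_F$.
An endomorphism of $\sR$ is locally integral over $\sO_F$. As $X_F$ is normal, its trace lies in
$H^0(X_F,\sO_F)=F$.

Choose $g_1,\dots,g_s\in Z(f)$ forming a basis of the $\Omega_F$-span of $Z(f)$. Consider the
$F$-linear map $Z(f)\to F^s$, $g\mapsto(\tr(gg_i))_i$. If $g\neq0$ were in its kernel, we would get
$r=\tr(gg^{-1})=0$. So this map is injective, and $\dim_FZ(f)\leq r^2$.
\end{proof}

\subsection{Maximal commutative subfields}
\begin{proof}[Proof of Theorem~\ref{thmB}{\rm (ii)}]
Let $L$ be a maximal commutative subfield that is not algebraic over $\Qp$. Choose $f\in L$
transcendental; then $L\subset Z(f)$. By (i), either $Z(f)$ is conjugate to some $C_x$, and then
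$L=Z(f)$, or $L$ is finite over $\Qp(f)$. The three types exclude each other, since $C_x$ is
algebraically closed and not algebraic over $\Qp$.
\end{proof}

Type (a) occurs by Corollary~\ref{conjug}. The next two propositions complete the proof of
Theorem~\ref{thmB}.

\begin{proposition}
$D$ has a maximal commutative subfield of type {\rm (b)}.
\end{proposition}
\begin{proof}
Let $\sE$ be a stage of rank $2$. By Lemma~\ref{stages}(ii), the quaternion algebra $H=\End(\sE)$
embeds in $D$. As $H$ is central simple, $D=H\otimes Z(H)$, and this ring embeds in ${\rm M}_4(Z(H))$.
By a theorem of Amitsur~\cite{Am}, matrix algebras over an algebraic algebra over an uncountable
field are algebraic. Since $D$ is not algebraic over $\Qp$, there is a transcendental $f\in Z(H)$.
Its centralizer contains $H$, so it is not commutative. By Theorem~\ref{thmB}(i), every maximal
commutative subfield containing $f$ is finite over $\Qp(f)$.
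\end{proof}

\begin{proposition}
$D$ has a maximal commutative subfield isomorphic to $\Qpb$.
\end{proposition}
\begin{proof}
For $g:\sG_y\to\sG_x$, let $A(g)\subset C_x$ be the smallest subspace with
$\delta(g)\in A(g)\otimes C_y$, and set $\ell(g)=\dim A(g)$. By~\eqref{polar},
$g(v)\in A(g)\otimes L_y+C_x\otimes1$ for all $v$. If $h:\sG_z\to\sG_y$, then $h(1)\in B\otimes\Omega$ for a
subspace $B$ of dimension $\leq\ell(h)+1$. Applying $g$ to a basis of $B$, we get
\begin{equation}\label{growth}
\dim\big((A(gh)+A(g))/A(g)\big)\leq\ell(h)+1,\quad\text{hence}\quad\ell(gh)\leq\ell(g)+\ell(h)+1.
\end{equation}
Identify $D$ with $\End(\sG_\infty)$. By~\eqref{growth}, $\ell$ is bounded on every subfield of type
(a). It suffices to construct an embedding $j:\Qpb\to D$ on whose image $\ell$ is unbounded. Indeed, a
maximal commutative subfield containing $j(\Qpb)$ is then of neither type (a) nor type (b). So it is
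algebraic, hence equal to $j(\Qpb)$.

Write $\Qpb$ as the union of a strictly increasing sequence of finite extensions $E_n$ of $\Qp$.
Choose $\alpha_n\in E_{n+1}\setminus E_n$, and embed $\Qpb$ in every $C_x$. We construct isomorphisms
$g_n:\sG_\infty\to\sG_{x_n}$, starting with $g_0=1$, such that the embeddings $j_n(a)=g_n^{-1}ag_n$
satisfy
$$j_{n+1}|_{E_n}=j_n|_{E_n},\qquad\ell(j_{n+1}(\alpha_n))\geq n.$$
Their limit is the required $j$.

Given $g_n$, set $y=x_n$ and choose $x=x_{n+1}\neq y$. Let $(\omega_k)$ and $(\omega_k^*)$ be bases of
$E_n$ over $\Qp$ that are dual for the trace form. Then $\sum_k\omega_k\otimes\omega_k^*$ is killed by
$c\otimes1-1\otimes c$ for all $c\in E_n$. Take $a_1,\dots,a_m\in C_x$ and $b_1,\dots,b_m\in C_y$, each
family being linearly independent over $E_{n+1}$. Set
$$g=\Big(\sum\nolimits_{i,k}\omega_ka_i\otimes\omega_k^*b_i\Big)\cdot e_{xy},\qquad g_{n+1}=g\,g_n.$$
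Then $g$ commutes with $E_n$, so $j_{n+1}=j_n$ on $E_n$. Moreover $A(g)=\bigoplus_iE_na_i$, so that
$\alpha_nA(g)\cap A(g)=0$. If $h=g^{-1}\alpha_ng$, then $A(gh)=\alpha_nA(g)$, and~\eqref{growth} gives
$\ell(h)\geq m-1$. On the other hand $h=g_n\,j_{n+1}(\alpha_n)\,g_n^{-1}$, so
$$\ell(j_{n+1}(\alpha_n))\geq\ell(h)-\ell(g_n)-\ell(g_n^{-1})-2.$$
It remains to take $m$ large enough.
\end{proof}

\section{Isomorphisms}
In this chapter we prove Theorem~\ref{thmC}. Objects attached to $X'$ carry a prime. The field $\Qp$
has no nontrivial automorphism, and it is both $H^0(\sO)$ and the center of $D$. So all isomorphisms
$X'\to X$ and $D\to D'$ are $\Qp$-linear.

If $\gamma:X'\to X$ is an isomorphism and $\gamma(x')=x$, then $\gamma^*\sG_x\simeq\sG'_{x'}$, compatibly
with $\gamma^*:C_x\to C'_{x'}$. Hence $\gamma^*\sG\simeq\sG'$, which defines the class of isomorphisms
$D\to D'$ attached to $\gamma$. An isomorphism $\gamma^*\sG\simeq\sG'$ preserves stages, so it also
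induces a homeomorphism $V\to V'$.

\subsection{Injectivity}
Suppose that $\gamma_1$ and $\gamma_2$ give the same class. Let $x$ be a closed point of $X$, and let
$a\in C_x$ be transcendental. Then $\gamma_1^*a$ and $\gamma_2^*a$ are conjugate in $D'$. By
Corollary~\ref{conjug}(i), $\gamma_1^{-1}(x)=\gamma_2^{-1}(x)$ and $\gamma_1^*a=\gamma_2^*a$. The
transcendental elements generate $C_x$, so $\gamma_1$ and $\gamma_2$ agree on closed points and on
their residue fields. A rational function is determined by its values, hence $\gamma_1=\gamma_2$.

\subsection{Surjectivity}
Let $\sigma:D\to D'$ be a ring isomorphism.

\subsubsection{Points and residue fields}
By Theorem~\ref{thmB}(ii), $\sigma$ and $\sigma^{-1}$ preserve the subfields of type (a). So there are a
bijection $x\mapsto x'$ between closed points, and isomorphisms $\eta_x:\sG\to\sG_x$ and
$\eta'_x:\sG'\to\sG'_{x'}$, such that the bijections
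$$\Phi:\Hom(\sG_y,\sG_x)\to\Hom(\sG'_{y'},\sG'_{x'}),\qquad
\Phi(f)=\eta'_x\,\sigma(\eta_x^{-1}f\eta_y)\,(\eta'_y)^{-1},$$
send $C_x$ onto $C'_{x'}$ when $x=y$. They are $\Qp$-linear and compatible with composition. We use
them to identify $x'$ with $x$ and $C'_{x'}$ with $C_x$. Then $\Phi$ is $C_x\otimes C_y$-linear. By
Proposition~\ref{bimod}(ii), for $x\neq y$ we have
$$\Phi(e_{xy})=u_{xy}\cdot e'_{xy},\qquad\text{with }u_{xy}\in(C_x\otimes C_y)^\times.$$

For each $y$, choose $\Qp$-linear sections $v\mapsto\phi_v$ of $r_y:L_y\to C_y$ and $v\mapsto\phi'_v$ of
$r'_y:L'_y\to C_y$. If $x\neq y$, the map $v\mapsto\phi_v(x)$ surjects onto $C_x/\Qp$, and so it has
infinite rank.

\subsubsection{The units $u_{xy}$}
Let $x\neq y$. For $m=\sum_ia_i\otimes b_i\in C_x\otimes C_y$, define a $\Qp$-linear map
$$\Theta_m:C_y\to C_x,\qquad\Theta_m(v)=\sum\nolimits_ia_i\,\phi'_{b_iv}(x).$$
It is additive in $m$, and $\Theta_{m(a\otimes b)}(v)=a\,\Theta_m(bv)$.

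\begin{lemma}\label{theta}
If $\Theta_m$ has finite rank, then $m=0$.
\end{lemma}
\begin{proof}
By~\eqref{exy}, $(m\cdot e'_{xy})(v)=\sum_ia_i\otimes\phi'_{b_iv}-\Theta_m(v)\otimes1$. So $m\cdot e'_{xy}$
has finite rank on generic fibers. It is not an isomorphism, hence it is zero.
\end{proof}

\begin{lemma}\label{pure}
Every $u_{xz}$ is a pure tensor.
\end{lemma}
\begin{proof}
Choose $y\neq x,z$, and write
$$u:=u_{xy}=\sum\nolimits_ia_i\otimes b_i,\qquad u_{xz}=\sum\nolimits_js_j\otimes d_j,\qquad
u_{yz}=\sum\nolimits_jw_j\otimes d_j,$$
where the $d_j\in C_z$ are linearly independent over $\Qp$. Apply $\Phi$ to~\eqref{law}, and expand the
left-hand side using~\eqref{law} for $X'$. The coefficients of $e'_{xz}$ give, for all $v\in C_y$,
\begin{equation}\label{main}
\sum_{i,j}a_i\otimes d_j\,\phi'_{b_iw_jv}(z)-\sum_j\Theta_u(w_jv)\otimes d_j
=\sum_js_j\otimes d_j\,\phi_v(z)-\sum_js_j\,\phi_v(x)\otimes d_j.
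\end{equation}
Let $A\subset C_x$ be the $\Qp$-span of the $a_i$'s and the $s_j$'s. Reducing~\eqref{main} modulo
$A\otimes C_z$, we get $\Theta_u(w_jv)\equiv s_j\phi_v(x)$ modulo $A$, for all $j$ and $v$. Hence
$$s_k\Theta_u(w_jv)-s_j\Theta_u(w_kv)\in s_kA+s_jA.$$
The left-hand side is $\Theta_m(v)$, for $m=u\,(s_k\otimes w_j-s_j\otimes w_k)$. By Lemma~\ref{theta},
$m=0$. Since $u$ is a unit, $s_k\otimes w_j=s_j\otimes w_k$ for all $j,k$. Choosing $j$ with $w_j\neq0$, we
see that all the $s_k$'s lie in $\Qp s_j$.
\end{proof}

\begin{lemma}\label{scalar}
After changing the $\eta'_x$'s and the uniformizers on $X'$, we have $u_{xy}\in\Qp^\times$ for all
$x\neq y$.
\end{lemma}
\begin{proof}
Write $u_{xy}=a_{xy}\otimes b_{xy}$. For distinct $x,y,z$, set $a=a_{xz}/a_{xy}$, $b=b_{xz}/b_{yz}$ and
$c=b_{xy}a_{yz}$. After division by $a_{xy}\otimes b_{yz}$, formula~\eqref{main} reads
\begin{equation}\label{main2}
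1\otimes\phi'_{cv}(z)-\phi'_{cv}(x)\otimes1=a\otimes b\,\phi_v(z)-a\,\phi_v(x)\otimes b.
\end{equation}
Choose $v$ with $a\phi_v(x)\notin\Qp+\Qp a$, and reduce modulo $(\Qp+\Qp a)\otimes C_z$. We get
$\phi'_{cv}(x)\otimes1\equiv a\phi_v(x)\otimes b\not\equiv0$, so $b\in\Qp$. Exchanging the two factors,
we get $a\in\Qp$.

So the line $\Qp a_{xy}$ depends only on $x$, and the line $\Qp b_{xy}$ depends only on $y$. In other
words, $u_{xy}\in\Qp^\times(a_x\otimes b_y)$ for some $a_x\in C_x^\times$ and $b_y\in C_y^\times$. Replacing
$\eta'_x$ by $a_x^{-1}\eta'_x$ does not change the identification of the residue fields, and it reduces
us to the case where all $a_x=1$. Dividing $\varpi'_y$ by a unit with value $b_y$ at $y$ replaces
$e'_{xy}$ by $e'_{xy}b_y$ for all $x$. This reduces us to the case where all $b_y=1$.
\end{proof}

\subsubsection{The function field}
We normalize as in Lemma~\ref{scalar}. For distinct $x,y,z$, set
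$\mu=u_{xz}/(u_{xy}u_{yz})\in\Qp^\times$. Formula~\eqref{main} now reads
$$1\otimes\big(\phi'_v(z)-\mu\phi_v(z)\big)=\big(\phi'_v(x)-\mu\phi_v(x)\big)\otimes1.$$
So both expressions in parentheses lie in $\Qp$, and they are equal. The condition
``$\phi'_v(x)-\mu\phi_v(x)\in\Qp$ for all $v\in C_y$'' determines $\mu$, hence $\mu$ does not depend on
$z$. Similarly it does not depend on $x$; we denote it by $\mu_y$. We have shown that, for $v\in C_y$,
there is a constant $c_v\in\Qp$ such that
\begin{equation}\label{values}
\phi'_v(z)=\mu_y\phi_v(z)+c_v\qquad\text{for all $z\neq y$.}
\end{equation}
Thus $L_y$ and $L'_y$ are the same set of functions on the closed points different from $y$.

Taking values embeds $\Omega$ and $\Omega'$ in the ring $(\prod_zC_z)/(\bigoplus_zC_z)$. A nonconstant
$\phi\in L_y$ has divisor $z-y$, where $z$ is the only point at which it takes the value $0$. By
Theorem~\ref{FF}(i), these functions and $\Qp^\times$ generate $\Omega^\times$. The same holds on $X'$.
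Hence $\Omega$ and $\Omega'$ have the same image, and the resulting isomorphism $\Omega\to\Omega'$
preserves divisors. It therefore comes from an isomorphism $\gamma:X'\to X$. On closed points and
residue fields, $\gamma$ induces the identifications made above, because $L_y\to C_z$ is surjective
for $z\neq y$.

\subsubsection{End of the proof}
Identify $X'$ with $X$ by means of $\gamma$. By~\eqref{values} and~\eqref{exy}, $e'_{xy}=\mu_ye_{xy}$.
So, for $x\neq y$, the map $\Phi$ acts on $\Hom(\sG_y,\sG_x)$ by the scalar
$\kappa_{xy}=u_{xy}\mu_y\in\Qp^\times$. Every endomorphism of $\sG_x$ factors through $\sG_y$. Hence $\Phi$
acts on $\End(\sG_x)$ by the scalar $\kappa_{xy}\kappa_{yx}$, which is $1$ since $\Phi(1)=1$. This says
that $\sigma$ differs from $\gamma^*$ by an inner automorphism, and Theorem~\ref{thmC} is proved. \qed

\end{document}
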